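\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sd}{\mathscr{S}_\delta}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

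\title{\Large\textsc{The multi-time Dirac-Fock-Podolsky model:\\
sharp cut-off condition and failure of the point limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The model of Dirac, Fock and Podolsky describes $N$ Dirac electrons, each with
its own time variable, that interact through a quantized field. Deckert and
Nickel proved that its scalar version is well-posed for smooth data when the
charges are smeared by a smooth form factor $\rho$. We determine how much
smearing is needed and show that the cut-off cannot be removed. For compactly
supported $\rho\in H^{-1/2}(\R^3)$, the multi-time system is well-posed for all
data in Hilbert space. For every other compactly supported $\rho$ and every
non-zero initial datum, the regularized solutions have no continuous limit. In
the point limit they tend weakly to zero, at every non-zero coupling and for
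arbitrary mass and energy counterterms. Finally, the Heisenberg equations of
point charges have no solution in any Hilbert space, Fock or not, in which the
field near an electron is at most as singular as a Coulomb field. This last
result and a version of the existence theorem also hold for the electromagnetic
field.
\end{abstract}

\section{Introduction}

\subsection{Multi-time models and their cut-offs}

A relativistic wave function of $N$ particles should depend on $N$ space-time
points. It then obeys $N$ evolution equations, which must be compatible with
each other \cite{Bloch}. Interaction potentials destroy this compatibility
\cite{PT}. In the model of Dirac, Fock and Podolsky (DFP) \cite{DFP} the
interaction is carried by a quantized field instead, and compatibility follows
formally from the commutativity of the field at space-like separation.

Deckert and Nickel \cite{DN} made this rigorous for a scalar field. They smear
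each charge with a function $\rho\in C_c^\infty(\R^3)$ of diameter $\delta$ and
prove existence and uniqueness for smooth, compactly supported data. Lill,
Nickel and Tumulka \cite{LNT} proved a theorem of the same kind, again with a
smooth cut-off, for a model in which the emitted particles have time variables
too. In both works the cut-off breaks Lorentz invariance, the very reason for
introducing many times. The statement one would like is therefore
well-posedness for point charges. We show that it is false, and we locate the
exact threshold: the regularized solutions converge if and only if
$\rho\in H^{-1/2}$.

Several earlier results bear on this question. For non-relativistic particles
the cut-off can be removed by an energy shift \cite{Nelson}. For one spinless
particle with kinetic energy $\sqrt{\bp^2+m^2}$ and small coupling $g$, Deckert
and Pizzo \cite{DP} showed that the mass shell flattens, up to
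$O(|g|^{1/2})$, as the cut-off is removed. Sharp conditions for renormalization
by an energy shift are known for spin-boson models \cite{DM,HLV}, and beyond
them one can succeed by changing the representation of the field \cite{FHV}.
These works concern semibounded Hamiltonians, which the DFP model does not have.
Henheik and Tumulka \cite{HT} proved a no-go theorem for a different problem,
the creation of Dirac particles at a fixed point source. On the constructive
side, Futakuchi and Usui \cite{FU1,FU2} built the single-time dynamics of Dirac
particles in a quantized electromagnetic field with cut-off by a Dyson series.

Subsection~\ref{sec:informal} describes the model informally.
Section~\ref{sec:results} defines it and states the results on existence and
uniqueness (Theorem~\ref{thm:wp}), sharpness (Theorem~\ref{thm:sharp}), the point
limit (Theorem~\ref{thm:point}) and other representations
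(Theorem~\ref{thm:heis}). Section~\ref{sec:proofs} contains the proofs.

\subsection{The model and its ultraviolet problem}\label{sec:informal}

The DFP equations read
\begin{equation}\label{eq:dfp}
 i\partial_{t_j}\psi=\big(\HH_j^0+\varphi(t_j,\bx_j)\big)\psi,\qquad j=1,\dots,N,
\end{equation}
where $\HH^0_j$ is the Dirac operator of the $j$-th electron and $\varphi$ is a
free quantized field. Two properties of the velocity operator $\ba$ obstruct the
point limit. First, $(\ba\cdot\bk)^2=\bk^2$. An electron can therefore pay for a
boson of large momentum $\bk$ by recoiling into a state of energy $-|\bk|$, and
no energy denominator suppresses this process. This is the origin of the
quadratic divergence that Waller \cite{Waller} found in perturbation theory.
Second, $\ba$ is bounded. An electron cannot outrun its own Coulomb field, which
does not belong to Fock space.

\paragraph{Mathematical challenges.}
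\begin{enumerate}
\item For rough $\rho$ and rough data, the pointwise control used in \cite{DN}
is not available. Consistency has to be proved for weak solutions.
\item Divergence of a perturbation series does not exclude a limit. To show that
no part of the state survives, we need an estimate on all scales below the
cut-off, at arbitrary coupling, uniformly in the counterterms, and without a
ground state to start from.
\item A divergence in Fock space might only mean that the representation is
wrong. Ruling this out requires an argument that does not refer to Fock space.
\end{enumerate}

\section{Definition of the model and main results}\label{sec:results}

\paragraph{Field operator and form factor.}
Let $\F$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$ and
number operator $\NN$. We write $a(f)=\int\overline{f(\bk)}a(\bk)\,d\bk$, so that
$[a(f),a^\dagger(h)]=\langle f,h\rangle$. Fix $\mu\ge0$ and put
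$\omega(\bk)=\sqrt{\bk^2+\mu^2}$ and $\HH_f=d\Gamma(\omega)$. The state space is
\[
 \Hi=\Hi_{\rm el}\otimes\F,\qquad \Hi_{\rm el}=L^2(\R^{3N},\C^{4^N}).
\]
We denote by $\psi^{(l)}$ the $l$-boson component of $\psi$, by $\Hi_{\rm fin}$
the vectors with finitely many such components, and by $\Hi_\infty$ those with
$\|\psi\|_z:=\sum_l z^l\|\psi^{(l)}\|<\infty$ for all $z\ge1$.

A \emph{form factor} is a real distribution $\rho$ on $\R^3$ supported in a ball
$\{|\bx|\le\delta/2\}$. Put
\[
 v=\overline{\hat\rho}/\sqrt\omega,\qquad
 v_{t,\bx}(\bk)=v(\bk)e^{i\omega(\bk)t-i\bk\cdot\bx}.
\]
We call $\rho$ \emph{admissible} if $v\in L^2$. Since $\hat\rho$ is smooth, this
is equivalent to $\rho\in H^{-1/2}(\R^3)$. A uniformly charged ball is
admissible. A uniformly charged sphere and a point charge are not. For admissible
$\rho$ and $A\subset\{1,\dots,N\}$ we define
\begin{gather*}
 \varphi(t,\bx)=a(v_{t,\bx})+a^\dagger(v_{t,\bx}),\qquad
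 \varphi_j(t)=\varphi(t,\bx_j),\qquad \HH^0_j=\ba_j\cdot\bp_j+M_j,\\
 \HH_A^0=\sum_{j\in A}\HH_j^0,\qquad
 \HH_A(t)=\HH_A^0+\sum_{j\in A}\varphi_j(t).
\end{gather*}
Here $\bp_j=-i\nabla_j$, and $M_j$ is a Hermitian $4\times4$ matrix $M$ acting on
the $j$-th spin. The model of \cite{DN} has $M=m\gamma^0$. Allowing any $M$
takes care of mass and energy counterterms.

\paragraph{Multi-time equations and solution sense.}
Write $\bt=(t_1,\dots,t_N)$ and $X=(\bx_1,\dots,\bx_N)$. As in \cite{PT,DN}, the
domain of the wave function is
\[
 \Sd=\big\{(\bt,X):\ t_j=t_k\ \text{or}\ |\bx_j-\bx_k|>|t_j-t_k|+\delta
 \ \text{ for all } j\ne k\big\}.
\]
For a partition $P=(P_1,\dots,P_L)$ of $\{1,\dots,N\}$, let $\Sd^P$ be the set of
$(\tau_1,\dots,\tau_L,X)$ such that $|\bx_j-\bx_k|>|\tau_a-\tau_b|+\delta$
whenever $j\in P_a$, $k\in P_b$ and $a\ne b$. This set is open in $\R^{L+3N}$.
Setting $t_j=\tau_a$ for $j\in P_a$, we have $\Sd=\bigcup_P\Sd^P$.

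\begin{definition}[Solution sense]\label{def:sol}
A \emph{solution} is a continuous map $\psi:\R^N\to\Hi$ such that, for every
partition $P$,
\begin{equation}\label{eq:system}
 i\partial_{\tau_a}\psi=\HH_{P_a}(\tau_a)\psi\quad\text{on }\Sd^P,\qquad a=1,\dots,L,
\end{equation}
in the sense of distributions, in each sector of Fock space.
\end{definition}

This makes sense because $\varphi_j(t)$ is bounded between neighbouring sectors.
The classical solutions constructed in \cite{DN} are solutions in this sense.

\begin{theorem}[Existence and uniqueness]\label{thm:wp}
Let $\rho$ be admissible. There is a strongly continuous family of unitary
operators $Z(\bt)$ such that, for every $\psi^0\in\Hi$, $\psi(\bt)=Z(\bt)\psi^0$
is a solution with $\psi(0)=\psi^0$. Two solutions with the same initial value
agree, for every $\bt$, at almost every $X$ with $(\bt,X)\in\Sd$. If $v_n\to v$
in $L^2$, then $Z_n(\bt)\to Z(\bt)$ strongly, locally uniformly in $\bt$.
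\end{theorem}

Corollary~\ref{cor:em} gives the analogue for the electromagnetic field. From now
on, $\psi_n(\bt)=Z_n(\bt)\psi^0$ denotes the solution for a form factor $\rho_n$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\rho\notin H^{-1/2}$ be a form factor, and let $\rho_n$ be admissible with
$\hat\rho_n\to\hat\rho$ locally uniformly. Fix $M$, $\psi^0\ne0$ and $T>0$. Then
there are no real functions $\theta_n$ such that
$e^{i\theta_n(t)}\psi_n(t,\dots,t)$ converges weakly, for every $t\in[0,T]$, to a
function that is weakly continuous at $t=0$.
\end{theorem}

Thus the solutions for the mollifications of $\rho$ converge to a continuous
limit if and only if $\rho\in H^{-1/2}$. For point charges, the whole state is
lost.

\begin{theorem}[Point limit]\label{thm:point}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\rho_n$ be admissible, and let the mass matrix $M$ depend on $n$
in any way. Suppose that there are $g_n\ge g_0>0$ and $\Lambda_n\to\infty$ with
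\begin{equation}\label{eq:point}
 g_n\le|\hat\rho_n(\bk)|\le 2g_n\quad\text{for }|\bk|\le\Lambda_n .
\end{equation}
Then, for all $\psi^0,\xi\in\Hi$ and $T>0$,
\[
 \lim_{n\to\infty}\ \sup_{\bt\in\R^N}\int_{-T}^T
 |\langle\xi,\psi_n(t_1+t,\dots,t_N+t)\rangle|^2\,dt=0 .
\]
\item[(b)] Let $\rho$ be admissible with $\hat\rho(0)\neq0$, put
$\rho_\Lambda=\Lambda^3\rho(\Lambda\,\cdot)$, and let the mass matrix satisfy
$\|M\|=O(\Lambda)$. Let $\gamma_\Lambda(t)$ be the reduced density matrix of the
electrons in the state $\psi_\Lambda(t,\dots,t)$. Then, for all $\psi^0\in\Hi$,
$u\in\Hi_{\rm el}$ and $T>0$,
\[
 \lim_{\Lambda\to\infty}\int_{-T}^T\langle u,\gamma_\Lambda(t)u\rangle\,dt=0 .
\]
\end{enumerate}
\end{theorem}

Condition \eqref{eq:point} holds for large $n$ whenever $\hat\rho_n$ converges
locally uniformly to a non-zero constant. It also allows a divergent bare charge.
By Fubini's theorem, (a) implies that $\psi_n$ tends weakly to zero in
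$L^2_{\rm loc}(\R^N,\Hi)$, even after multiplication by arbitrary phases
$e^{i\theta_n(\bt)}$. By (b), the electrons themselves have no limiting state, so
changing the representation of the field alone does not help.

\paragraph{Point charges in other representations.}
There remains the possibility of dressing each electron with a singular field
that depends on its position, which changes the Hilbert space altogether. We
therefore turn to the Heisenberg equations that belong to \eqref{eq:dfp} at equal
times. For point charges and a constant $g\ne0$, they include
\[
 \dot\bx_j=\ba_j,\qquad \dot\phi=\pi,\qquad
 \dot\pi=(\triangle-\mu^2)\phi-g\sum_j\delta^{(3)}(\cdot-\bx_j),
\]
whatever $M$ is. Smear the field around the first electron,
$\phi[f]=\int f(\by-\bx_1)\phi(\by)\,d\by$, and likewise for $\pi$. The product
rule then gives
\begin{equation}\label{eq:heis}
\begin{split}
 \tfrac{d}{dt}\phi[f]&=\pi[f]-\textstyle\sum_l\alpha_{1,l}\,\phi[\partial_lf],\\
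 \tfrac{d}{dt}\pi[f]&=\phi[(\triangle-\mu^2)f]
   -\textstyle\sum_l\alpha_{1,l}\,\pi[\partial_lf]-J[f],
\end{split}
\end{equation}
with $J[f]=g\sum_jf(\bx_j-\bx_1)$. Maxwell's equations with the current
$e\sum_j\ba_j\delta^{(3)}(\cdot-\bx_j)$, $e\neq0$, give the same system for
$\phi=B_3$ and $\pi=-(\operatorname{curl}\mathbf E)_3$, with $\mu=0$ and
\[
 J[f]=e\sum_j\big(\alpha_{j,2}\,\partial_1f-\alpha_{j,1}\,\partial_2f\big)(\bx_j-\bx_1).
\]
Let $d=1$ in the scalar case and $d=2$ in the electromagnetic case. We take
\eqref{eq:heis} as a minimal requirement on a solution without cut-off.

\begin{definition}\label{def:heis}
A \emph{point-charge solution} on a bounded open interval $I$ consists of a
separable Hilbert space $\mathscr K$, a unit vector $\Psi$, and the following
operators, depending measurably on $t\in I$:
\begin{enumerate}
\item[i)] commuting self-adjoint positions $\bx_j(t)$ such that, for $j\ne1$,
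$\bx_j(t)=\bx_1(t)$ has probability zero in $\Psi$;
\item[ii)] bounded self-adjoint $\alpha_{j,l}(t)$ with
$\alpha_{j,l}\alpha_{j,l'}+\alpha_{j,l'}\alpha_{j,l}=2\delta_{ll'}$;
\item[iii)] $\phi[f](t)$ and $\pi[f](t)$, linear in $f\in C_c^\infty(\R^3)$, with
$\phi[f]\Psi,\pi[f]\Psi\in L^2(I,\mathscr K)$.
\end{enumerate}
Equations \eqref{eq:heis}, applied to $\Psi$, must hold as distributions on $I$.
The solution has \emph{Coulomb growth} if, for every $f$ and with
$f_\lambda=\lambda^3f(\lambda\,\cdot)$,
\begin{equation}\label{eq:growth}
 \|\phi[f_\lambda]\Psi\|_{L^2(I,\mathscr K)}=O(\lambda^d),\qquad
 \|\pi[f_\lambda]\Psi\|_{L^2(I,\mathscr K)}=O(\lambda^{d+1})
 \qquad(\lambda\to\infty).
\end{equation}
\end{definition}

The rates in \eqref{eq:growth} are those of the vacuum fluctuations and also
those of the field of a point charge in uniform motion slower than light.

\begin{theorem}[No change of representation]\label{thm:heis}
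Neither the scalar nor the electromagnetic model has a point-charge solution of
Coulomb growth.
\end{theorem}

We point out what is not proved. Theorem~\ref{thm:point} gives convergence in the
mean over time, and we do not know whether it holds at each fixed time.
Theorem~\ref{thm:heis} does not cover fields that violate \eqref{eq:growth}, or
limits, such as immobile sources, in which the velocity is no longer $\ba$. None
of the results concerns second-quantized electrons.

\section{Proofs}\label{sec:proofs}

\subsection{Strategy of proof}

For Theorem~\ref{thm:wp} we keep the solution formula of \cite{DN} and its
induction over the number of distinct times. We check consistency term by term in
the Dyson series and prove uniqueness by duality. Theorem~\ref{thm:sharp} follows
from the resonant emission described in Subsection~\ref{sec:informal}, observed
at a time of order $\|v_n\|^{-1}$.

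The main step towards Theorem~\ref{thm:point} is a H\"older bound on spectral
measures. A virial identity shows that a state of energy width much less than
$\lambda$ must contain bosons of momentum about $\lambda$. On the other hand,
such bosons are unlikely to be emitted within a time much less than $1/\lambda$.
Comparing these facts, we find that a spectral measure loses a fixed fraction of
its local weight at every scale. The underlying mechanism is the infrared
catastrophe, known from proofs that ground states are absent \cite{HH,Dam}.
Finally, Theorem~\ref{thm:heis} rests on $(\ba\cdot\nabla)^2=\triangle$: at short
distances, the wave operator in the frame of the electron vanishes.

We omit the index $A$ when $A=\{1,\dots,N\}$. The constant $C$ may change from
line to line.

\subsection{The single-time evolutions}\label{sec:single}

Put $V_j(s)=e^{is\HH^0_j}\varphi_j(s)e^{-is\HH_j^0}$ and
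$V_A=\sum_{j\in A}V_j$. Following \cite{FU1}, define
\begin{gather*}
 W_A(t,s)=\sum_{n\ge0}(-i)^n\int_s^t\!ds_1\int_s^{s_1}\!ds_2\cdots
 \int_s^{s_{n-1}}\!ds_n\,V_A(s_1)\cdots V_A(s_n),\\
 U_A(t,s)=e^{-it\HH_A^0}W_A(t,s)e^{is\HH_A^0}.
\end{gather*}

\begin{lemma}\label{lem:dyson}
Let $v\in L^2$.
\begin{enumerate}
\item The series converges on $\Hi_\infty$, and
$\|W_A(t,s)\psi\|_z\le C\|\psi\|_{2z}$ with $C$ depending only on $z$, $N$ and a
bound on $\|v\|\,|t-s|$. On $\Hi_\infty$, $W_A$ is continuously differentiable,
with $i\partial_tW_A=V_A(t)W_A$ and $i\partial_sW_A=-W_AV_A(s)$.
\item $W_A$ extends to a unitary propagator on $\Hi$, which is strongly
continuous in $(t,s,v)$.
\item $U_A(t,s)$ enlarges supports by at most $|t-s|$ in each variable $\bx_j$
with $j\in A$, and not at all in the others.
\end{enumerate}
\end{lemma}

\begin{proof}
On vectors with at most $l$ bosons, $V_A(s)$ is strongly continuous in $s$ and
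bounded by $2N\|v\|\sqrt{l+1}$. Hence, on the $l$-boson sector, the $n$-th term
has norm at most
\begin{equation}\label{eq:dyson}
 \frac{(2N\|v\||t-s|)^n}{n!}\sqrt{\frac{(l+n)!}{l!}}
 \le 2^{(l+n)/2}\,\frac{(2N\|v\||t-s|)^n}{\sqrt{n!}} .
\end{equation}
Its range has at most $l+n$ bosons, and there
$\|\cdot\|_z\le(\sqrt2z)^{l+n}\|\cdot\|$. This proves the bound in part 1 and
justifies termwise differentiation. The functions $W_A(t,s)W_A(s,r)\psi$ and
$\|W_A(s,r)\psi\|^2$ have zero derivative in $s$, so $W_A$ is a unitary
propagator. If $W_A'$ belongs to $v'$, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
 \|(W_A-W_A')(t,s)\psi\|\le2N\|v-v'\|\,|t-s|\,
 \sup_{r\text{ between }s,t}\|(\NN+1)^{1/2}W_A'(r,s)\psi\| .
\end{equation}
Part 2 follows by density. Part 3 holds for every term of the series, because the
free Dirac equation has propagation speed one and $\varphi_j$ does not enlarge
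supports.
\end{proof}

Since $\varphi_j(s+t)=e^{it\HH_f}\varphi_j(s)e^{-it\HH_f}$, we have
\begin{equation}\label{eq:cov}
 U_A(s+t,s'+t)=e^{it\HH_f}U_A(s,s')e^{-it\HH_f}.
\end{equation}
Therefore $e^{-it\HH}:=e^{-it\HH_f}U(t,0)$ is a unitary group. Let
$\HH_{\rm free}$ be the self-adjoint closure of $\HH^0+\HH_f$, and let
$\mathscr D_0=\dom(\HH_{\rm free})\cap\Hi_{\rm fin}$. The next lemma is of a known
type \cite{FU3}.

\begin{lemma}\label{lem:core}
$\mathscr D_0$ is a core for $\HH$, and on it
$\HH=\HH_{\rm free}+\sum_j\varphi_j(0)$.
\end{lemma}

\begin{proof}
The formula follows by differentiating $e^{-it\HH_{\rm free}}W(t,0)\psi$ at
$t=0$. Let $\xi$ be orthogonal to $(\HH\mp i)\mathscr D_0$. Then
$\xi^{(l)}\in\dom(\HH_{\rm free})$ and
$\HH_{\rm free}\xi^{(l)}+(\sum_j\varphi_j(0)\xi)^{(l)}=\mp i\xi^{(l)}$. Pair with
$\xi^{(l)}$, take imaginary parts and sum over $l\le n$. The interaction terms
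telescope, so
\[
 \sum_{l\le n}\|\xi^{(l)}\|^2\le N\|v\|\sqrt{n+1}\,\|\xi^{(n)}\|\,\|\xi^{(n+1)}\|.
\]
As $\sum_n\|\xi^{(n)}\|\|\xi^{(n+1)}\|<\infty$ and $\sum_n(n+1)^{-1/2}=\infty$,
this forces $\xi=0$.
\end{proof}

\subsection{Existence of the multi-time evolution}\label{sec:exist}

For $t_1\ge\dots\ge t_N$ define, as in \cite{DN},
\begin{equation}\label{eq:Z}
 Z(\bt)=U_{\{1\}}(t_1,t_2)\,U_{\{1,2\}}(t_2,t_3)\cdots U_{\{1,\dots,N\}}(t_N,0).
\end{equation}
For other orderings, relabel the electrons. The definitions agree where times
coincide. By Lemma~\ref{lem:dyson}, $Z(\bt)$ is unitary and strongly continuous
in $(\bt,v)$. It remains to verify \eqref{eq:system}.

Because $|\hat\rho|$ is even,
\begin{equation}\label{eq:ccr}
 [\varphi(s,\bx),\varphi(s',\by)]=-2i\int|\hat\rho(\bk)|^2\,
 \frac{\sin(\omega(s-s'))}{\omega}\,e^{i\bk\cdot(\bx-\by)}\,d\bk .
\end{equation}
As a function of $(s-s',\bx-\by)$, this is a continuous solution of the
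Klein-Gordon equation. Its Cauchy data are $0$ and a multiple of
$\rho*\rho(-\,\cdot)$. It therefore vanishes for $|\bx-\by|>|s-s'|+\delta$.

\begin{lemma}\label{lem:support}
Fix $j\ne k$ and $\tau\in\R$. For $s\ge\tau$, let $\mathscr M(s)$ be the space of
$\chi\in\Hi_\infty$ such that $e^{-i\tau\HH^0_j-is\HH^0_k}\chi$ vanishes where
$|\bx_j-\bx_k|>s-\tau+\delta$. Then:
\begin{enumerate}
\item $\mathscr M(s)\subset\mathscr M(s')$ for $s\le s'$.
\item $[V_k(s),V_j(\tau)]$ maps $\Hi_\infty$ into $\mathscr M(s)$.
\item $\mathscr M(s)$ is invariant under $V_k(s)$, and under $V_l(r)$ and
$e^{ir\HH^0_l}$ for all $r$ and $l\notin\{j,k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the finite propagation speed of $\HH^0_k$. Conjugation with
$e^{-i\tau\HH^0_j-is\HH^0_k}$ turns $V_k(s)$ into $\varphi_k(s)$ and $V_j(\tau)$
into $\varphi_j(\tau)$. Thus part 2 follows from \eqref{eq:ccr}, and $V_k(s)$
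preserves $\mathscr M(s)$. The other operators in part 3 do not act on the
variables of electrons $j$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}, existence]
Equation \eqref{eq:system} is stable under locally uniform limits in $\Hi$, so we
may assume $\psi^0\in\Hi_\infty$. Put
$\tilde\psi(\bt)=e^{i\sum_lt_l\HH_l^0}Z(\bt)\psi^0$ and fix a partition $P$. In
the region $\tau_1\ge\dots\ge\tau_L$, with $A_b=P_1\cup\dots\cup P_b$,
\[
 \tilde\psi=W_{A_1}(\tau_1,\tau_2)\cdots W_{A_L}(\tau_L,0)\psi^0 .
\]
The other orderings are analogous. So $\tilde\psi$ is continuous and $C^1$ on each
of these closed regions, and its distributional derivatives are the piecewise
ones. Write $\tilde\psi=\mathcal W\chi$, where $\mathcal W$ is the product of the
first $a-1$ factors. Since $V_{A_a}-V_{A_{a-1}}=V_{P_a}$,
\[
 i\partial_{\tau_a}\tilde\psi=\mathcal W\,V_{P_a}(\tau_a)\chi
 =V_{P_a}(\tau_a)\tilde\psi+\sum_{j\in P_a}[\mathcal W,V_j(\tau_a)]\chi .
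\]
We must show that $e^{-i\sum_lt_l\HH_l^0}[\mathcal W,V_j(\tau_a)]\chi$ vanishes on
$\Sd^P$.

The operator $\mathcal W$ is a convergent sum of integrals of products
$V_{k_1}(s_1)\cdots V_{k_n}(s_n)$ with $k_i\notin P_a$,
$s_1\ge\dots\ge s_n\ge\tau_a$ and $s_i\le t_{k_i}$. By the Leibniz rule, it is
enough to consider a vector
\[
 V_{k_1}(s_1)\cdots V_{k_{r-1}}(s_{r-1})\,[V_{k_r}(s_r),V_j(\tau_a)]\,\chi',
 \qquad\chi'\in\Hi_\infty .
\]
Apply Lemma~\ref{lem:support} with $k=k_r$ and $\tau=\tau_a=t_j$. The commutator
maps into $\mathscr M(s_r)$. The factors to its left act at increasing times, and
those belonging to electron $k$ act no later than $t_k$. Hence the vector lies in
$\mathscr M(t_k)$. After applying $e^{-i\sum_lt_l\HH^0_l}$, it vanishes where
$|\bx_j-\bx_k|>t_k-t_j+\delta$, and so on $\Sd^P$.
\end{proof}

\subsection{Uniqueness, and the electromagnetic field}\label{sec:unique}

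Let $w,h:\R\to\Hi$ be continuous, and suppose that
$i\partial_sw=\HH_A(s)w+h$ as distributions on $\R\times\R^{3N}$, in each sector.
Then, for $\xi\in\Hi_\infty$,
\begin{equation}\label{eq:dual}
 \langle\xi,w(t)\rangle=\langle U_A(t',t)\xi,w(t')\rangle
 -i\int_{t'}^t\langle U_A(s,t)\xi,h(s)\rangle\,ds .
\end{equation}
Indeed, each $w^{(l)}$ solves a free Dirac equation with a continuous
inhomogeneity. So each sector of $\tilde w=e^{is\HH_A^0}w$ is $C^1$, and
$i\partial_s\tilde w^{(l)}=(V_A\tilde w+e^{is\HH^0_A}h)^{(l)}$ has norm
$O(\sqrt{l+1})$. We may therefore differentiate
$\langle W_A(s,t)e^{it\HH_A^0}\xi,\tilde w(s)\rangle$ sector by sector. The terms
containing $V_A$ cancel, which gives \eqref{eq:dual}.

\begin{proof}[Proof of Theorem~\ref{thm:wp}, uniqueness]
Let $\psi$ be a solution with $\psi(0)=0$. We use induction on the number $L$ of
distinct entries of $\bt$. For $L=1$, apply \eqref{eq:dual} to
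$w(s)=\psi(s,\dots,s)$ with $h=0$.

Now let $\bt$ have the distinct entries $\tau_1>\dots>\tau_L$, with $L\ge2$, and
let $P$ group the equal times. Let $G$ be a closed ball in the open set
$\{X:(\bt,X)\in\Sd\}$. For $\tau_2\le s\le\tau_1$, let $G_s$ be the set obtained
from $G$ by moving each $\bx_j$ with $j\in P_1$ by at most $\tau_1-s$. By the
triangle inequality, the compact set
$\mathscr C=\{(s,X):\tau_2\le s\le\tau_1,\ X\in G_s\}$ lies in the open set
\[
 O=\{(s,X):(s,\tau_2,\dots,\tau_L,X)\in\Sd^P\}.
\]
Since $\psi$ is continuous, the equation for the first block holds on $O$ with
$\tau_2,\dots,\tau_L$ fixed. Choose $\zeta\in C_c^\infty(O)$ equal to one near
$\mathscr C$. Then $w=\zeta\psi$ solves $i\partial_sw=\HH_{P_1}(s)w+h$ everywhere,
with a continuous $h$ that vanishes on $\mathscr C$. By the induction hypothesis,
$w(\tau_2)=0$ on $G_{\tau_2}$. If $\xi\in\Hi_\infty$ is supported in $G$, then
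$U_{P_1}(s,\tau_1)\xi$ is supported in $G_s$. So \eqref{eq:dual}, with $t=\tau_1$
and $t'=\tau_2$, gives $\langle\xi,\psi(\bt)\rangle=0$.
\end{proof}

The same proofs apply to the electromagnetic field in the Gupta-Bleuler
representation, whose single-time theory is developed in \cite{FU1,FU2}. Take
$\mu=0$ and four independent copies $a_0,\dots,a_3$ of the annihilation operator.
For charges $e_j\in\R$, put
\begin{gather*}
 \mathsf A_0(t,\bx)=a_0(v_{t,\bx})-a_0^\dagger(v_{t,\bx}),\qquad
 \mathsf A_l(t,\bx)=a_l(v_{t,\bx})+a_l^\dagger(v_{t,\bx})\quad(l=1,2,3),\\
 \varphi_j(t)=e_j\Big(\mathsf A_0-\sum_l\alpha_{j,l}\mathsf A_l\Big)(t,\bx_j).
\end{gather*}
The supplementary (Lorenz) condition of the DFP model is
\begin{equation}\label{eq:lorenz}
 \Big(|\bk|a_0(\bk)-\sum_lk_la_l(\bk)-\sum_je_jv_{t_j,\bx_j}(\bk)\Big)\psi=0 ,
\end{equation}
smeared in $\bk$ with test functions in $C_c^\infty(\R^3\setminus\{0\})$.

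\begin{corollary}\label{cor:em}
For admissible $\rho$ and $\psi^0\in\Hi_\infty$, the electromagnetic system has a
solution with values in $\Hi_\infty$. It is unique on $\Sd$ among all solutions.
If \eqref{eq:lorenz} holds at $\bt=0$, it holds on $\Sd$.
\end{corollary}

\begin{proof}
The interaction is no longer symmetric. But parts 1 and 3 of
Lemma~\ref{lem:dyson} hold for it and for its adjoint, with a different constant
in \eqref{eq:dyson}. For $j\neq k$, the commutator
$[\varphi_j(s),\varphi_k(s')]$ is $e_je_k(\ba_j\cdot\ba_k-1)$ times
\eqref{eq:ccr}. Thus the existence proof applies to data in $\Hi_\infty$. The
uniqueness proof applies if $U_A$ in \eqref{eq:dual} is built from the adjoint
interaction. Finally, the commutators of $i\partial_{t_j}-\HH_j^0-\varphi_j$ with
$|\bk|a_0(\bk)-\sum_lk_la_l(\bk)$ and with $e_jv_{t_j,\bx_j}(\bk)$ both equal
$e_j(\ba_j\cdot\bk-|\bk|)v_{t_j,\bx_j}(\bk)$. So the left side of
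\eqref{eq:lorenz} is itself a solution, and uniqueness applies to it.
\end{proof}

For neutral systems, \eqref{eq:lorenz} can be met initially: take a compactly
supported electron wave function and the coherent state of $a_0$ with parameter
$|\bk|^{-1}\sum_je_jv_{0,\bx_j}$.

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\HH_n$ be the generator $\HH$ for $\rho_n$. By Fatou's lemma,
$\|v_n\|\to\infty$. Put $\varepsilon=1/(40N^2)$ and $s_n=\varepsilon/\|v_n\|$. We
claim that every unit vector $\psi$ satisfies
\begin{equation}\label{eq:fast}
 \limsup_{n\to\infty}|\langle\psi,e^{-is_n\HH_n}\psi\rangle|^2\le1-\varepsilon^2/4 .
\end{equation}
By density, we may assume that $\psi\in\Hi_{\rm fin}$ and that all electron and
boson momenta in $\psi$ are at most $R$. Call a boson \emph{hard} if $|\bk|>2R$,
and let $v_n'=v_n\one_{|\bk|>2R}$. Then $\|v_n-v_n'\|$ is bounded, and
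$s_n\|v_n'\|$ tends to $\varepsilon$ from below. By \eqref{eq:duhamel}, replacing
$v_n$ by $v_n'$ changes $W(s_n,0)\psi$ by $o(1)$.

In the Dyson series for $v_n'$ the soft bosons are spectators. So
\eqref{eq:dyson} applies with $l=0$, and the terms of order at least two add up to
at most $2(2N\varepsilon)^2=\varepsilon/5$ in norm. The first-order term $\psi_1$
has exactly one hard boson, and
\[
 \|\psi_1\|^2=\int|v_n'(\bk)|^2\Big\|\sum_j\int_0^{s_n}
 e^{is\omega}e^{is\HH_j^0}e^{-i\bk\cdot\bx_j}e^{-is\HH^0_j}\psi\,ds\Big\|^2d\bk .
\]
In the $j$-th summand only electron $j$ has momentum larger than $R$. The summands
are therefore orthogonal, and we keep only $j=1$. On momenta $|\bp_1|\le R$ the
operator $\HH_1^0$ is bounded, and $0\le\omega-|\bk|\le\mu$. Hence
\[
 e^{is\omega}e^{is\HH_1^0}e^{-i\bk\cdot\bx_1}e^{-is\HH^0_1}\psi
 =e^{-i\bk\cdot\bx_1}e^{is(\omega-\ba_1\cdot\bk+\HH^0_1)}e^{-is\HH_1^0}\psi
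 =e^{-i\bk\cdot\bx_1}e^{is(|\bk|-\ba_1\cdot\bk)}\psi+O(s),
\]
uniformly in $\bk$. The projection $Q_\bk=\frac12(1+\ba_1\cdot\bk/|\bk|)$
satisfies $Q_\bk e^{is(|\bk|-\ba_1\cdot\bk)}=Q_\bk$. So the time integral has norm
at least $s_n\|Q_\bk\psi\|-Cs_n^2$. Since $Q_\bk+Q_{-\bk}=1$ and $|v_n'|$ is even,
\[
 \|\psi_1\|\ge s_n\|v_n'\|\big(2^{-1/2}-Cs_n\big)\longrightarrow2^{-1/2}\varepsilon .
\]
As $2^{-1/2}-1/5>1/2$, the part of $W(s_n,0)\psi$ with one hard boson has norm at
least $\varepsilon/2$ for large $n$. It is orthogonal to
$e^{is_n\HH_{\rm free}}\psi$. This proves \eqref{eq:fast}.

Now normalize $\psi^0$ and suppose that phases as in the theorem exist. The
function
\[
 c_n(t)=|\langle\psi^0,e^{-it\HH_n}\psi^0\rangle|^2
 =|\langle e^{it\HH_f}\psi^0,\psi_n(t,\dots,t)\rangle|^2
\]
is the characteristic function of a symmetric probability measure $\nu_n$. It
converges on $[0,T]$ to a function that is continuous at $0$ and equals one there.
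The truncation inequality $\nu_n(|x|>2/a)\le\frac2a\int_0^a(1-c_n)\,dt$ shows that
the $\nu_n$ are tight. Hence $c_n(s_n)\to1$, contradicting \eqref{eq:fast}.
\end{proof}

\subsection{Spreading of the energy in the point limit}

\begin{proposition}\label{prop:holder}
Let $\rho$ be admissible with $g\le|\hat\rho(\bk)|\le2g$ for $|\bk|\le\Lambda$,
where $g\ge g_0>0$. Let $\psi$ be a unit vector without bosons of momentum larger
than $K$. Then, for all $M$, all $E\in\R$ and all $\epsilon\ge1$,
\[
 \|\one_{[E-\epsilon,E+\epsilon]}(\HH)\psi\|^2\le C\,(\epsilon/\Lambda)^\kappa .
\]
Here $\kappa>0$ depends only on $N$ and $g_0$, and $C$ only on $N,g_0,K,\mu$.
\end{proposition}

\begin{proof}
Put $\eta=(16N)^{-1/3}$ and $\lambda_*=\max(\mu,K/\eta)$. Fix
$\lambda\in[\lambda_*,\Lambda]$, and let
\[
 S=\{\eta\lambda<|\bk|\le\lambda\},\qquad\sigma=g\lambda .
\]
Let $\Pi$ project onto the states with no boson in $S$, and let
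$\Pi^\perp=1-\Pi$. Then $\Pi\psi=\psi$.

\emph{Step 1: two commutators.} Let $\Theta$ be the convolution square of the
uniform probability density on the ball of radius $1/2$. It is even, is supported
in the unit ball, has integral one, satisfies $0\le\Theta\le6/\pi$, and has a
non-negative Fourier transform. Define
\[
 f(\bk)=\frac{g}{2\lambda^2}\,\frac{\Theta(\bk/\lambda)}{\overline{v(\bk)}}\,
 \one_S(\bk)\,e^{-i\bk\cdot\bx_1},\qquad
 w=\one_S\sum_jv_{0,\bx_j},\qquad \Gamma=\Pi\,a(f).
\]
On $S$ we have $g^2/(\sqrt2\lambda)\le|v|^2\le4g^2/|\bk|$. This gives $\|f\|\le1$
and $\|w\|\le6N\sigma$ for all $X$. Also $\|\Pi a(h)\|\le\|h\|$ for $h$ supported
in $S$, so $\|\Gamma\|\le1$. The function $b(X)=\langle f,w\rangle$ is real, and
\begin{equation}\label{eq:positive}
 b(X)=\frac g{2\lambda^2}\sum_j\int_S\Theta(\bk/\lambda)\,
 e^{i\bk\cdot(\bx_1-\bx_j)}\,d\bk\ \ge\ \frac\sigma2(1-8N\eta^3)=\frac\sigma4 .
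\end{equation}
Indeed, integrated over all of $\R^3$, the term $j=1$ equals $\lambda^3$ and the
others are non-negative. Removing $\{|\bk|\le\eta\lambda\}$ changes each by at
most $8\eta^3\lambda^3$.

The modes outside $S$ commute with $\Pi$ and $\Gamma$. Moreover $a(w)\Pi=0$ and
$\Pi a(f)a^\dagger(w)=b\,\Pi$. On $\mathscr D_0$ we therefore find
\begin{gather*}
 [\HH,\Pi]=a^\dagger(w)\Pi-\Pi a(w),\qquad [\HH,\Gamma]=-b\,\Pi+Y,\\
 Y=\sum_l\alpha_{1,l}\,\Pi a(k_lf)-\Pi a(\omega f)
   +a^\dagger(w)\Pi a(f)-\Pi a(f)a(w).
\end{gather*}
With $c=18N+5/g_0$, it follows that
\begin{equation}\label{eq:comm}
 \|[\HH,\Pi]\|\le c\sigma,\qquad\|Y\|\le c\sigma,\qquad Y=Y\Pi^\perp .
\end{equation}
Both $\Pi$ and $\Gamma$ preserve $\mathscr D_0$, since their commutators with
$\HH_{\rm free}$ are bounded. By Lemma~\ref{lem:core}, they preserve $\dom(\HH)$
and the identities extend to it.

\emph{Step 2: sharp energy requires bosons in $S$.} Put $c_0=1/(8c+2)$ and
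$D=2c/c_0\ge16$. Let $I=[E-\sigma/D,E+\sigma/D]$, and let $\Psi$ lie in the range
of $\one_I(\HH)$. Then $|\langle\Psi,[\HH,\Gamma]\Psi\rangle|\le2\sigma\|\Psi\|^2/D$.
By \eqref{eq:positive} and \eqref{eq:comm},
\[
 \tfrac14\|\Pi\Psi\|^2\le\tfrac18\|\Psi\|^2+c\,\|\Psi\|\,\|\Pi^\perp\Psi\| .
\]
Since $\|\Pi\Psi\|^2\ge\|\Psi\|^2-\|\Psi\|\|\Pi^\perp\Psi\|$, we obtain
\begin{equation}\label{eq:virial}
 \|\Pi^\perp\Psi\|\ge c_0\|\Psi\| .
\end{equation}

\emph{Step 3: loss of weight at one scale.} Let $\nu$ be the spectral measure of
$\HH-E$ in $\psi$, and define the increasing function
\[
 F(r)=\int\frac{r^2}{x^2+r^2}\,d\nu(x)\le1 .
\]
Put $\mathcal R=(D\sigma+i(\HH-E))^{-1}$ and $\Psi'=D\sigma\mathcal R\psi$, so
that $\|\Psi'\|^2=F(D\sigma)$. Because $\Pi^\perp\psi=0$, we have
$\Pi^\perp\Psi'=i\mathcal R[\HH,\Pi^\perp]\Psi'$. Hence
\[
 \|\Pi^\perp\Psi'\|\le(c/D)\|\Psi'\|=\tfrac12c_0\|\Psi'\| .
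\]
Split $\Psi'=\Psi+\Psi''$ with $\Psi=\one_I(\HH)\Psi'$. By \eqref{eq:virial},
\[
 c_0\big(\|\Psi'\|-\|\Psi''\|\big)\le\|\Pi^\perp\Psi\|
 \le\tfrac12c_0\|\Psi'\|+\|\Psi''\| ,
\]
so $\|\Psi''\|\ge\frac14c_0\|\Psi'\|$. The ratio of the integrand of
$F(\sigma/D^2)$ to that of $F(D\sigma)$ is at most one everywhere. For
$|x|>\sigma/D$ it is at most $D^{-6}+D^{-2}\le\frac12$. Therefore
\begin{equation}\label{eq:step}
 F(g\lambda/D^2)\le\|\Psi\|^2+\tfrac12\|\Psi''\|^2\le q\,F(Dg\lambda),
 \qquad q=1-c_0^2/32 .
\end{equation}

\emph{Step 4: iteration.} Define $\kappa$ by $q=D^{-3\kappa}$, and put
$\lambda'=\max(\lambda_*,D^2\epsilon/g_0)\le C\epsilon$. If $\Lambda<\lambda'$,
the claim is trivial. Otherwise let $l$ be the largest integer with
$\Lambda D^{-3l}\ge\lambda'$. Applying \eqref{eq:step} with
$\lambda=\Lambda,\Lambda D^{-3},\dots,\Lambda D^{-3l}$ gives
\[
 \tfrac12\nu([-\epsilon,\epsilon])\le F(\epsilon)\le F(g\Lambda D^{-3l-2})
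 \le q^{l+1}\le(\lambda'/\Lambda)^\kappa .\qedhere
\]
\end{proof}

We pass from spectral measures to dynamics by a standard inequality
(cf.\ \cite{Last}):
\begin{equation}\label{eq:wiener}
 \frac1T\int_{-T}^T|\langle\xi,e^{-it\HH}\psi\rangle|^2dt
 \le C\|\xi\|^2\sup_E\|\one_{[E,E+1/T]}(\HH)\psi\|^2 ,
\end{equation}
with an absolute constant $C$. To see this, insert the weight $e^{1-t^2/T^2}$.
The left side is then at most
$C\iint e^{-T^2(x-y)^2/4}\,d|\nu|(x)\,d|\nu|(y)$, where
$\nu=\langle\xi,\one_{\bullet}(\HH)\psi\rangle$. Split $\R$ into intervals $I$ of
length $1/T$. The double integral is at most $C\sum_I|\nu|(I)^2$, and
$|\nu|(I)\le\|\one_I(\HH)\xi\|\,\|\one_I(\HH)\psi\|$.

\begin{proof}[Proof of Theorem~\ref{thm:point}(a)]
By unitarity and density, we may assume that $\psi^0$ has no bosons of momentum
larger than some $K$. From \eqref{eq:cov} and \eqref{eq:Z},
\[
 \langle\xi,\psi_n(t_1+t,\dots,t_N+t)\rangle
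 =\langle Z_n(\bt)^*e^{-it\HH_f}\xi,\ e^{-it\HH_n}\psi^0\rangle .
\]
The set $\{e^{-it\HH_f}\xi:|t|\le T\}$ is compact. Up to an arbitrarily small
error, we can thus replace $e^{-it\HH_f}\xi$ by one of finitely many fixed vectors
$\xi_i$. By \eqref{eq:wiener} and Proposition~\ref{prop:holder},
\[
 \int_{-T}^T|\langle Z_n(\bt)^*\xi_i,e^{-it\HH_n}\psi^0\rangle|^2dt
 \le C\|\xi_i\|^2\Lambda_n^{-\kappa},
\]
with $C$ independent of $\bt$ and $n$.
\end{proof}

\begin{remark}
Sending the bare charge to zero does not give an interacting limit either.
Suppose that $\hat\rho_n\to0$ locally uniformly, and let $h\in C_c^\infty(\R^3)$.
Conjugation with the Weyl operator $e^{a^\dagger(h)-a(h)}$ adds to $\varphi_j$ a
real potential bounded by $2\int|hv_n|\to0$. By Duhamel's formula, every weak
limit point of $Z_n(\bt)$ commutes with these Weyl operators. It therefore acts
on $\Hi_{\rm el}$ alone.
\end{remark}

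\subsection{Loss of the electron state}

\begin{proof}[Proof of Theorem~\ref{thm:point}(b)]
By density, let $u$ and $\psi^0\in\Hi_{\rm fin}$ be unit vectors in which all
momenta are at most $R$. We drop the index $\Lambda$ from $v$ and $\HH$, and take
$\Lambda\ge1$. Scaling gives $\|v\|\le C\Lambda$ and
$\|v/\sqrt\omega\|^2\le C\Lambda$. Define $\iota:\F\to\Hi$ by
$\iota\Phi=u\otimes\Phi$, and put $\Phi_t=\iota^*e^{-it\HH}\psi^0$. Then
$\langle u,\gamma_\Lambda(t)u\rangle=\|\Phi_t\|^2$.

\emph{Step 1: the field energy of $\Phi_t$.} We have
$\|\HH\psi^0\|+\|\HH^0u\|\le C\Lambda$. Let $\Phi\in\dom(\HH_f)$ have finitely
many bosons. Then
$\iota\HH_f\Phi=\HH\iota\Phi-\HH^0u\otimes\Phi-\sum_j\varphi_j(0)\iota\Phi$ and
\[
 \|\varphi_j(0)\iota\Phi\|\le2\|v/\sqrt\omega\|\,\|\HH_f^{1/2}\Phi\|+\|v\|\,\|\Phi\| .
\]
Pairing with $e^{-it\HH}\psi^0$ gives
$|\langle(\HH_f+\Lambda)\Phi,\Phi_t\rangle|
\le C\Lambda^{1/2}\|(\HH_f+\Lambda)^{1/2}\Phi\|$. Hence
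$\|(\HH_f+\Lambda)^{1/2}\Phi_t\|^2\le C\Lambda$ for all $t$. For $E_0>0$, let $Q$
be the projection $\iota\,\one(\HH_f\le E_0\Lambda)\,\iota^*$. Then
\begin{equation}\label{eq:energy}
 \|\Phi_t\|^2\le\|Qe^{-it\HH}\psi^0\|^2+C/E_0 .
\end{equation}

\emph{Step 2: on the range of $Q$, the field acts like the vacuum.} Fix
$\tau>0$, and put $s_0=\tau/\Lambda$ and
$c(s)=\langle u\otimes\Omega,e^{-is\HH}u\otimes\Omega\rangle$. We claim that
\begin{equation}\label{eq:QQ}
 \|Qe^{-is\HH}Q\|\le|c(s)|+o(1)\qquad(\Lambda\to\infty),
\end{equation}
uniformly for $|s|\le s_0$. Let $\Phi,\Phi'$ be unit vectors with finitely many
bosons and with $\HH_f\le E_0\Lambda$. Put $\Phi''=e^{is\HH_f}\Phi'$. Then
\[
 \langle\iota\Phi',e^{-is\HH}\iota\Phi\rangle
 =\langle e^{is\HH^0}u\otimes\Phi'',\ W(s,0)\,u\otimes\Phi\rangle .
\]
We have $V(s')=\int(G_{s'}(\bk)^*a(\bk)+G_{s'}(\bk)a^\dagger(\bk))\,d\bk$. Here
$G_{s'}(\bk)$ acts on $\Hi_{\rm el}$, has norm at most $N|v(\bk)|$, and lowers
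the total electron momentum by $\bk$. Expand $W(s,0)$ and normal order each term
by Wick's theorem. At order $n=p+q+2r$ there are $n!/(p!\,q!\,r!\,2^r)$ terms
with $r$ contractions, $p$ creation operators and $q$ annihilation operators.
Before the time integrations, each has the form
\[
 \int k_{pq}\,\big\langle a(\bk_1)\cdots a(\bk_p)\Phi'',\
 a(\bk_1')\cdots a(\bk_q')\Phi\big\rangle\,d\bk\,d\bk',
\]
with a kernel satisfying
$|k_{pq}|\le N^n\|v\|^{2r}\prod_i|v(\bk_i)|\prod_i|v(\bk'_i)|$. By momentum
conservation, the kernel vanishes unless $|\sum\bk_i-\sum\bk_i'|\le2NR$. We use
the Cauchy-Schwarz inequality and the standard bound (cf.\ \cite{BFS})
\[
 \int\prod_{i=1}^q\omega(\bk_i)\,\|a(\bk_1)\cdots a(\bk_q)\Phi\|^2\,d\bk
 \le\langle\Phi,\HH_f^q\Phi\rangle\le(E_0\Lambda)^q .
\]
After rescaling the momenta by $\Lambda$, this bounds the term by
$N^n\|v\|^{2r}(E_0^{1/2}\Lambda)^{p+q}\beta_{pq}$, where
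\[
 \beta_{pq}^2=\int\one\Big(\Big|\sum\bk_i-\sum\bk'_i\Big|\le\frac{2NR}\Lambda\Big)
 \prod_{i=1}^p\frac{|\hat\rho(\bk_i)|^2}{|\bk_i|^2}
 \prod_{i=1}^q\frac{|\hat\rho(\bk'_i)|^2}{|\bk'_i|^2}\,d\bk\,d\bk' .
\]
We have $\beta_{pq}\le C^{p+q}$, and $\beta_{pq}\to0$ if $p+q\ge1$. The time
integrations contribute $|s|^n/n!$. So the terms with $p+q\ge1$ add up to at most
\[
 e^{C\tau^2}\sum_{p+q\ge1}\frac{(N\tau E_0^{1/2})^{p+q}}{p!\,q!}\,\beta_{pq},
\]
which tends to zero by dominated convergence. The terms with $p=q=0$ add up to
$c(s)\langle\Phi'',\Phi\rangle$. This proves \eqref{eq:QQ}.

\emph{Step 3: time averages.} Consider the map $\chi\mapsto Qe^{-is\HH}\chi$ from
$\Hi$ to $L^2([0,s_0],\Hi)$. Its product with its adjoint has the kernel
$Qe^{-i(s-s')\HH}Q$. By Schur's test, every unit vector $\chi$ satisfies
\[
 \frac1{s_0}\int_0^{s_0}\|Qe^{-is\HH}\chi\|^2ds
 \le\frac1{s_0}\int_{-s_0}^{s_0}\|Qe^{-is\HH}Q\|\,ds\le C\tau^{-\kappa/2}+o(1).
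\]
The last step uses \eqref{eq:QQ}, \eqref{eq:wiener} and
Proposition~\ref{prop:holder} for $u\otimes\Omega$. The proposition applies with
$g=\frac23|\hat\rho(0)|$ and a fixed multiple of $\Lambda$, because $\hat\rho$ is
continuous. Cover $[-T,T]$ by intervals of length $s_0$ and use
\eqref{eq:energy}. This gives
\[
 \limsup_{\Lambda\to\infty}\int_{-T}^T\|\Phi_t\|^2dt
 \le CT\big(\tau^{-\kappa/2}+E_0^{-1}\big),
\]
with $C$ independent of $\tau$ and $E_0$. Let both tend to infinity.
\end{proof}

\subsection{Other representations}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
Suppose that there is a point-charge solution of Coulomb growth. Choose
$f\in C_c^\infty(\R^3)$ with $f(0)=1$ and $\nabla f(0)=(1,0,0)$. By
\eqref{eq:growth}, there is a sequence $\lambda\to\infty$ along which the weak
limits
\[
 \bar\phi[h]=\lim\lambda^{-d}\phi[h_\lambda]\Psi,\qquad
 \bar\pi[h]=\lim\lambda^{-d-1}\pi[h_\lambda]\Psi
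\]
exist in $L^2(I,\mathscr K)$ for all $h$ in the span of $f$ and its derivatives
of order at most two. Note that
$\partial_l(h_\lambda)=\lambda(\partial_lh)_\lambda$. Also, multiplication by
$\alpha_{1,l}(t)$ is bounded on $L^2(I,\mathscr K)$, hence weakly continuous.

Apply the first equation in \eqref{eq:heis} to $(\partial_lf)_\lambda$ and divide
by $\lambda^{d+1}$. The left side is $\lambda^{-1}$ times the time derivative of
a bounded sequence, so it tends to zero as a distribution. Thus
\[
 \bar\pi[\partial_lf]=\sum_{l'}\alpha_{1,l'}\,\bar\phi[\partial_{l'}\partial_lf].
\]
Next apply the second equation to $f_\lambda$ and divide by $\lambda^{d+2}$. The
left side and the term with $\mu^2$ tend to zero. By i) in
Definition~\ref{def:heis} and dominated convergence, only $j=1$ contributes to
the limit of the source. Hence $\lambda^{-d-2}J[f_\lambda]\Psi\to J_0\Psi$, where
$J_0=g$ in the scalar case and $J_0=e\alpha_{1,2}$ in the electromagnetic case.
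We obtain
\[
 J_0\Psi=\bar\phi[\triangle f]-\sum_l\alpha_{1,l}\,\bar\pi[\partial_lf]
 =\bar\phi[\triangle f]
 -\sum_{l,l'}\alpha_{1,l}\alpha_{1,l'}\,\bar\phi[\partial_l\partial_{l'}f]=0 ,
\]
by the anticommutation relations. But $J_0$ is invertible and $\Psi\neq0$, a
contradiction.
\end{proof}

\end{document}
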